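\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ep}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1} --}

\begin{document}

\title{Coexistence results for the rock-paper-scissors \\ particle system in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the rock-paper-scissors particle system, three types live on the integer lattice and each invades one of the other two.
The mean-field orbits are neutrally stable, so they do not determine whether the types coexist, a question raised by Durrett.
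We prove coexistence in every dimension when the range is large and the invasion rates are within a factor two of each other.
No stirring, migration or mutation is added.
The outcome is decided by the first correction to the mean-field equations, which comes from collisions between lineages.
In dimensions three and higher, this correction has stabilizing and destabilizing parts of the same order, and we show that the first prevails on orbits close to extinction.
An entropy estimate and a block construction turn this small drift into a stationary distribution.
\end{abstract}

\section{Introduction}

Three species are in cyclic dominance when each displaces one of the others and is displaced by the third, as happens with some strains of \emph{E.~coli}~\cite{kerr}.
In a well-mixed population the densities oscillate, and demographic noise widens the oscillations until two species are lost~\cite{rmf}.
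In simulations on lattices of dimension two and three, all the species persist~\cite{dl,fa,tainaka}.
Local interactions alone do not explain this: on tree-like graphs of large enough degree, simulations again show growing oscillations~\cite{ssi}.

The standard stochastic model is the cyclic particle system of Bramson and Griffeath~\cite{bg}.
For three types with equal rates and nearest neighbor interactions on~$\Z$, they proved that every site changes infinitely often, and Foxall and Lyu~\cite{flyu} proved clustering.
Durrett~\cite[Problem~7]{d09} asks for a proof of coexistence for all invasion rates or, failing that, for some parameters.
The general theorems of~\cite{d02} do not apply because they require a repelling boundary for the mean-field model, and the stationary distributions built in~\cite{d92} are for a different rule involving a threshold.
We know of no published proof of coexistence for this model in any dimension.
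We answer the second form of Durrett's question in all dimensions, for large range and an explicit set of rates that includes equal rates.
Nearest neighbor interactions and arbitrary rates are not covered.

Our starting point is the method that Foxall and Lanchier~\cite{fl} used for a patch model with sexual reproduction.
They observe that a particle system differs from its spatial mean-field equations only through collisions in the dual process, prove an expansion property for these equations, and conclude with a block construction.
For them, collisions are an error term.
Here the mean-field drift is neutral, so we go one order further and compute the effect of collisions, using martingales to reach the required precision.
Corrections of this order are known for the long range contact process~\cite{bds,dp} and, formally, for general population models~\cite{oc}.
The idea that noise can stabilize spatial oscillations whose frequency depends on their amplitude is due, at a heuristic level, to Abta, Schiffer and Shnerb~\cite{abta}.
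Our weighted entropy estimate is modeled on the logarithmic estimate of Nash~\cite{nash}.

\section{Model description and main results}

We rescale~$\Z^d$ by the range~$R$, so the sites are the points of~$R^{-1}\Z^d$.
Let~$Q(x,r)$ be the closed ball for the supremum norm.
The neighborhood of~$x$ is~$Q(x,1)$, which has~$N=(2R+1)^d$ sites.
For a function on the sites, we write
$$ \int_\Gamma v := N^{-1}\sum_{y\in\Gamma}v(y) \quad\hbox{and}\quad Kv(x):=\int_{Q(x,1)}v. $$
Types are indexed modulo~3, and type~$i$ is identified with the unit vector~$\one_i\in\R^3$.
If~$\xi_t$ is the configuration at time~$t$, the coordinates of~$f_t:=K\xi_t$ are the fractions of neighbors of each type.
At site~$x$,
$$ i-1\ \to\ i \quad\hbox{at rate}\quad \beta_i\,f_{t,i}(x). $$
Counting~$x$ as its own neighbor only changes the time scale.
Throughout, we assume that
\begin{equation}\label{eq:rates}
\beta_0+\beta_1+\beta_2=1 \quad\hbox{and}\quad \max_i\beta_i\le2\min_i\beta_i,
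\end{equation}
where the first condition is a normalization.

\step{The mean-field equations}
Let~$\Delta\subset\R^3$ be the probability simplex and~$\T$ the plane of vectors with zero sum. Set
$$ \jj_i:=\one_i-\one_{i-1}, \qquad B(p,q):=\sum_i\beta_i\,p_{i-1}q_i\,\jj_i, \qquad V(p):=B(p,p). $$
The mean-field equations for~$U_t:\R^d\to\Delta$ are
\begin{equation}\label{eq:mf}
U'=B(U,KU),
\end{equation}
where spatial integrals now use~$2^{-d}$ times Lebesgue measure.
Constant profiles solve~$p'=V(p)$.
The only interior equilibrium is~$\rho_i:=\beta_{i-1}$, and the entropy~$h(p):=\sum_i\rho_i\log(\rho_i/p_i)$ satisfies
\begin{equation}\label{eq:cons}
Dh(p)\,B(p,p)=0 \quad\hbox{for all } p\in(0,\infty)^3.
\end{equation}
Hence, for each~$m>0$, the set~$\{h=m\}$ in~$\Delta$ is a periodic orbit.
We call~$m$ its \emph{level} and denote its frequency by~$\omega(m)$.

\step{The stochastic process}
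Our first result shows that the local densities stay away from the boundary of~$\Delta$, by an amount that does not depend on the range.

\begin{theorem}\label{th:persist}
Let~$d\ge1$ and assume~\eqref{eq:rates}.
There is~$\delta>0$ such that, for every~$\eta>0$ and all~$R$ large,
$$ \liminf_{t\to\infty}P\,(f_{t,i}(0)\ge\delta \hbox{ for } i=0,1,2)\ge1-\eta $$
starting from any translation invariant product measure in which each type has positive density.
\end{theorem}

The second result gives coexistence in the sense of~\cite{d09}.
It also shows that the density of a type is set by the invasion rate of its prey, the effect called survival of the weakest in~\cite{fa}.

\begin{theorem}\label{th:stat}
Let~$d\ge1$ and assume~\eqref{eq:rates}.
For all~$R$ large, there is a translation invariant stationary distribution~$\nu_R$ concentrated on configurations with infinitely many sites of each type.
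Moreover, $\nu_R(\xi(0)=\one_i)\to\beta_{i-1}$ as~$R\to\infty$.
\end{theorem}

Section~\ref{sec:mf} proves an entropy inequality and an expansion property for~\eqref{eq:mf}.
Section~\ref{sec:coll} determines the sign of the collision term.
Sections~\ref{sec:occ} and~\ref{sec:bal} compare the process with the mean-field equations and derive an entropy balance.
Section~\ref{sec:lock} shows that a bound on the entropy of a cube passes to nearby smaller cubes, and Section~\ref{sec:top} shows that collisions lower the entropy of very large cubes.
Both theorems are proved in Section~\ref{sec:block}.
The letters~$c,C$ stand for positive constants that do not depend on~$R$, and we set~$\gamma_j:=\beta_j\beta_{j+1}$.

\section{Properties of the mean-field equations}\label{sec:mf}

For~$p,q$ in the interior of~$\Delta$, define
$$ J(p,q):=-Dh(p)B(p,q)=\sum_j\gamma_j\Big(\frac{p_j\,q_{j+1}}{p_{j+1}}-q_j\Big), \qquad S(p,q):=J(p,q)+J(q,p). $$
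The first lemma says that spatial variations dissipate entropy.

\begin{lemma}\label{lem:entropy}
We have~$S(p,q)\ge c\,|p-q|^2$ and~$J(p,q)\ge-C\min(1,S(p,q)^{1/2})$.
\end{lemma}

\begin{proof}
With~$r_j=q_j/p_j$, we have~$S=\sum_j\gamma_jT_j$, where
$$ T_j:=p_j\,(r_{j+1}-1)(r_{j+1}-r_j)/r_{j+1} $$
is symmetric in~$p$ and~$q$.
Exchanging~$p$ and~$q$ and rotating the indices if needed, assume that~$r_2\le1\le r_0,r_1$. Let
$$ b:=\max_j|p_j-q_j|=p_2(1-r_2)=p_0(r_0-1)+p_1(r_1-1). $$
Then~$T_1\ge b\,p_1(r_1-1)$ and~$T_2\ge b\,(r_0-1)$, so~$T_1+T_2\ge b^2$.
Also~$T_0\ge-p_0(r_0-1)^2/4\ge-T_2/4$.
Since~$\gamma_0\le2\gamma_2$, it follows that~$S\ge c\sum_j|T_j|\ge cb^2$.

For the second bound, take any~$p,q$ and write~$J=\sum_j\gamma_j(p_j-q_j-x_j)$ with~$x_j:=p_j(1-r_{j+1})\le1$.
If~$x_j>2b$ then
$$ T_j=(1-r_{j+1})(x_j+q_j-p_j)/r_{j+1}\ge x_j^2/2. $$
Thus~$x_j\le CS^{1/2}$ in all cases.
\end{proof}

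For~$v\in\T$, we call~$z_j=v_j/p_j$ the \emph{relative coordinates} of~$v$.
The quadratic part of~$S(p,p+v)$ is
\begin{equation}\label{eq:Sp}
S_p(v):=\sum_j\gamma_j\,p_j\,z_{j+1}(z_{j+1}-z_j)\ \ge\ c\,|v|^2.
\end{equation}

We turn to expansion.
The \emph{mass} of type~$i$ in a set is the integral of~$U_i$ over that set.
By~\eqref{eq:mf}, masses decay at exponential rate at most one.
Partition space into cubes of side~$1/2$, called \emph{cells}, so that points in touching cells are neighbors.
Since~$KU$ is uniformly Lipschitz, every sequence of solutions has a subsequence that converges, weakly in space and locally uniformly in time, to a solution.

\begin{lemma}\label{lem:expansion}
For every small~$\vartheta>0$ there are~$\Lambda_0$ and~$C$ such that the following holds for all integers~$n\ge1$.
If~$U$ solves~\eqref{eq:mf} on~$[-\Lambda_0n,\Lambda_0n+1]$ and each type has mass at least~$\vartheta$ in~$Q(y,3)$ at time~0, then all coordinates of~$KU$ are at least~$e^{-Cn}$ on~$Q(y,n)$ at time~$\Lambda_0n+1$.
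\end{lemma}

\begin{proof}
There are three steps.

\step{Step 1}
Fix a finite connected family of cells in whose union each type has mass at least~$b\in(0,1)$.
We claim that one unit of time later each type has mass at least~$cb^C$ in each cell, with constants depending on the number of cells.

Mark the most abundant type in each cell, and mark each type in a cell where its mass is largest.
Then apply the following rule as long as possible: if~$i$ is marked in a cell and~$i-1$ in a touching cell, mark~$i$ in the latter.
By~\eqref{eq:mf}, if the first two masses are at least~$b'$, the third is at least~$cb'^2$ after a fixed short time.
The number of applications is bounded, so it suffices to show that every cell ends with three marks.

A cell that touches a cell with three marks has three marks.
If no cell has three marks, each cell has a unique marked type~$i$ such that~$i+1$ is unmarked.
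By the rule, touching cells have the same~$i$.
Then~$i+1$ is marked nowhere, a contradiction.

\step{Step 2}
Let~$U$ be a solution for all~$t\in\R$ in which some type, say~1, is not identically zero.
We claim that, for~$\vartheta$ small and every~$x$, the mass of type~1 in~$Q(x,3)$ exceeds~$\vartheta$ at some time.
Suppose not, so that~$KU_1\le\vartheta$ on~$Q(x,2)$ at all times.

If~$U_2\equiv0$ then~$U_1'=\beta_1(1-U_1)KU_1$, so~$U_1\to1$ everywhere, which is impossible.
If~$U_0\equiv0$ then~$U_1'=-\beta_2U_1KU_2$.
As~$U_1$ is bounded for~$t\to-\infty$, it vanishes wherever~$\inf_tKU_2>0$.
This is true on~$Q(x,2)$ and then, cell by cell, everywhere, which is also impossible.

In the remaining case, by Step~1, all types eventually have positive mass in all the cells contained in~$Q(x,2)$.
The masses~$a_i$ in such a cell satisfy
$$ a_0'\ge\beta_0\,a_0\,(4^{-d}-\vartheta-a_0)-\beta_1\vartheta\,a_0, $$
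so eventually~$a_0\ge4^{-d}-C\vartheta$.
On the cell containing~$x$ we then have~$KU_2\le C\vartheta$, and therefore~$a_1'\ge(4^{-d}\beta_1-C\vartheta)\,a_1$.
For~$\vartheta$ small, this contradicts the boundedness of~$a_1$.

\step{Step 3}
By Step~2 and compactness, there is~$\Lambda_0$ with the following property.
If a solution on~$[-\Lambda_0,\Lambda_0]$ gives a type mass at least~$\vartheta$ in~$Q(y,3)$ at time~0, and~$x\in Q(y,1)$, then this type has mass at least~$\vartheta$ in~$Q(x,3)$ at some time in~$[-\Lambda_0,\Lambda_0]$.
Iterating~$n$ times, for~$x\in Q(y,n)$, each type has mass at least~$\vartheta e^{-2\Lambda_0n}$ in~$Q(x,3)$ at time~$\Lambda_0n$.
Step~1 completes the proof.
\end{proof}

\section{The collision term}\label{sec:coll}

This section defines the drift of order~$1/N$ of the entropy and finds its sign.
The link with the process is made in Lemma~\ref{lem:linear}.
Near a periodic orbit~$p(t)$, a jump leaves a perturbation with two parts: the memory~$\hat w$ of the jump at its own site, and the change~$\hat u$ that it induces in the probabilities of the types around.
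In a Fourier mode on which~$K$ acts as multiplication by~$\phi\in[-1,1]$, these vectors of~$\T$ solve
\begin{equation}\label{eq:mode}
\hat w'=B(\hat w,p), \qquad \hat u'=B(\hat u,p)+\phi\,B(p,\hat u+\hat w).
\end{equation}
Define the quadratic form
$$ \Phi^\phi:=\phi\,D^2h(p)\big(B(p,\phi\hat w-(1-\phi)\hat u),\hat w\big)-(1-\phi)\,S_p(\hat u), $$
and let~$\Phi^\phi_i(s,t)$ be its value at time~$t$ when~$(\hat u,\hat w)=(0,\jj_i)$ at time~$s$.
For the orbit with~$p(0)=p$, set
$$ F_T(p,\phi):=\sum_i\int_{-T}^0\beta_i\,p_{i-1}(s)\,p_i(s)\,\Phi_i^\phi(s,0)\,ds, \qquad F_T(p):=\pi^{-d}\int_{\R^d}F_T(p,\hat K(k))\,dk, $$
where~$\hat K(k)=\prod_j(\sin k_j)/k_j$ and~$dk$ is Lebesgue measure.
The function~$F_T(p,\phi)$ is entire in~$\phi$ and is~$O(\phi^2)$, so~$F_T$ is finite and continuous in the interior of~$\Delta$.

\begin{proposition}\label{prop:sign}
There are~$0<m_0<m_4$ and~$c_*>0$ such that~$\omega'\ne0$ on~$[m_0,m_4]$ and, for all~$T$ large, the time average of~$F_T$ over every orbit with level in~$[m_0,m_4]$ is at most~$-c_*$.
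\end{proposition}

We prepare the proof with two lemmas.
Fix an orbit, write~$\oint$ for the integral over one period, and let
$$ G(\phi):=\limsup_{T\to\infty}\oint F_T(p(t),\phi)\,dt. $$
The first equation in~\eqref{eq:mode} is the forward equation of an irreducible three-state chain, so~$\hat w$ decays exponentially.
By~\eqref{eq:Sp}, locally uniformly in~$p$,
\begin{equation}\label{eq:Phi}
\Phi^\phi\le C\phi^2|\hat w|^2-(1-\phi)\,S_p(\hat u)/2.
\end{equation}
The sum~$v=\hat u+\hat w$ solves~$v'=B(v,p)+\phi B(p,v)$. In relative coordinates, this reads
\begin{equation}\label{eq:z}
z_i'=\beta_i\,p_{i-1}\,(z_{i-1}-(1-\phi)z_i)-\phi\,\beta_{i+1}\,p_{i+1}\,z_{i+1}, \qquad \sum_ip_iz_i=0.
\end{equation}
Let~$E:=\frac12D^2h(p)(v,v)=\frac12\sum_i\rho_iz_i^2$. A direct computation gives
\begin{equation}\label{eq:energy}
E'+\phi\,Y=-(1-\phi)\,S_p(v), \qquad Y:=Dh(p)B(v,v)=\sum_i(\gamma_{i+1}p_{i+1}-\gamma_ip_i)\,z_iz_{i+1}.
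\end{equation}
When the lineage of a site jumps onto a neighboring site, the two sites become correlated.
The covariance created by these collisions is described by the tensor
$$ \sigma:=\sum_i\beta_i\,p_{i-1}p_i\,\big(\jj_i\otimes(\one_i-p)+(\one_i-p)\otimes\jj_i\big). $$
Below, quadratic forms are extended linearly to symmetric tensors.

\begin{lemma}\label{lem:G}
The tensor~$\sigma$ is positive semidefinite.
If~$\phi<1$ and~$G(\phi)>-\infty$, then all solutions of~\eqref{eq:z} decay exponentially and
$$ G(\phi)=\phi^2\oint I_t(\sigma_t)\,dt, \quad\hbox{where}\quad I_t(v_t):=\int_t^\infty Y_s\,ds. $$
\end{lemma}

\begin{proof}
Since~$\one_i-p=p_{i-1}\jj_i-p_{i+1}\jj_{i+1}$ and~$\sum_i\jj_i=0$,
$$ \sigma=\sum_i\big(2\beta_i\,p_{i-1}^2p_i+(\beta_{i-1}+\beta_i-\beta_{i+1})\,p_0p_1p_2\big)\,\jj_i\otimes\jj_i. $$
The coefficients are nonnegative by~\eqref{eq:rates}. Next, by periodicity,
\begin{equation}\label{eq:per}
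\oint F_T(p(t),\phi)\,dt=\sum_i\oint\beta_i\,p_{i-1}(s)\,p_i(s)\int_s^{s+T}\Phi_i^\phi(s,t)\,dt\,ds.
\end{equation}
If~$G(\phi)>-\infty$, then~\eqref{eq:Phi} shows that all solutions of~\eqref{eq:z} are square integrable, so they decay exponentially by Floquet theory.
Differentiating~\eqref{eq:cons} in the directions~$\hat u$ and~$\hat w$ gives
\begin{align*}
\big(D^2h(\hat u,\hat w)\big)'={}&D^2h\big(B(p,\phi v-\hat u),\hat w\big)-D^2h\big(\hat u,B(p,\hat w)\big)\\
&-Dh\,\big(B(\hat u,\hat w)+B(\hat w,\hat u)\big).
\end{align*}
The vector~$\hat u$ solves the same equation as~$v$ with the extra term~$\phi B(p,\hat w)$.
Using~\eqref{eq:energy} for~$\hat u$, we obtain
$$ \Phi^\phi=\big(\tfrac12D^2h(\hat u,\hat u)+\phi\,D^2h(\hat u,\hat w)\big)'+\phi\,Dh\,\big(B(v,v)-B(\hat w,\hat w)\big). $$
The derivative integrates to zero over~$[s,\infty)$.
Hence~\eqref{eq:per} converges to~$\phi\oint Dh\,B(C^\phi-C^0)\,dt$, where~$C^\phi$ is the unique periodic solution of
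$$ C'=A_\phi C+CA_\phi^{\mathsf T}+\sum_i\beta_i\,p_{i-1}p_i\,\jj_i\otimes\jj_i, \qquad A_\phi v:=B(v,p)+\phi B(p,v). $$
For~$\phi=0$ this is the equation for the covariance of the three-state chain, so
\begin{equation}\label{eq:C0}
C^0=\mathrm{diag}(p)-p\otimes p.
\end{equation}
It follows that~$C^\phi-C^0$ solves the same equation with the source replaced by~$\phi\sigma$.
Variation of constants and periodicity give the formula for~$G$.
\end{proof}

On orbits of high level, \eqref{eq:z} reduces to the recursion in the next lemma.

\begin{lemma}\label{lem:rec}
Let~$\kappa_j\in(0,1)$ have period three, let~$y_{n-1}=0<y_n$, and for~$j>n$ set
$$ a_j=(1/\beta_{j-1}-1)\,y_{j-1}-y_{j-2} \quad\hbox{and}\quad y_j=\kappa_ja_j. $$
Then~$\sum_{j>n}\rho_j(a_j^2-y_j^2)>\rho_ny_n^2$.
\end{lemma}

\begin{proof}
Assume that~$y_n=1$ and let~$x_j:=\beta_{j-1}y_j-\beta_jy_{j-1}$, so that~$x_n=\rho_n$.
For~$j>n$, we have~$\rho_ja_j=x_{j-1}+\beta_jy_{j-1}$ and~$\rho_jy_j=x_j+\beta_jy_{j-1}$. Therefore
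$$ 0\le\rho_j(a_j^2-y_j^2)=2\int_{x_j}^{x_{j-1}}\Big(\frac{x}{\rho_j}+\beta_j\,\frac{y_{j-1}}{\beta_{j-1}}\Big)dx. $$
Let~$j^*>n$ be the first index with~$x_{j^*}\le0$.
The ratio~$y_j/\beta_j$ increases for~$n\le j<j^*$, so
$$ \beta_j\,y_{j-1}/\beta_{j-1}\ge\beta_j/\beta_n\ge1/2 \quad\hbox{for } n<j\le j^*. $$
For these indices~$a_j\ge1/2$ and~$x_{j-1}-x_j\ge\rho_j(1-\kappa_j)/2$, so~$j^*$ is finite.
The sum is then at least~$2\int_0^{\rho_n}(x+1/2)\,dx>\rho_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
By~\eqref{eq:Phi}, we have~$F_T(p,\phi)\le C\phi^2$ and~$F_{T'}(p)\le F_T(p)+Ce^{-cT}$ for~$T'\ge T$, locally uniformly in~$p$.
Since~$\omega(m)\to0$ as~$m\to\infty$, there are arbitrarily high levels at which~$\omega'\ne0$.
By Fatou's lemma and the continuity of~$F_T$, it is therefore enough to prove that
\begin{equation}\label{eq:goal}
\int G(\hat K(k))\,dk<0 \quad\hbox{on every orbit of large level } m.
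\end{equation}
In the rest of this proof, constants do not depend on~$m$ or~$\phi$.

\step{The orbit}
Let~$t_n$, $n\in\Z$, be the successive times at which~$p_n$ replaces~$p_{n-1}$ as the largest coordinate.
Call~$[t_{n-1},t_n]$ \emph{stage~$n$} and let~$s_n$ be its midpoint.
As~$m\to\infty$, the orbit approaches the boundary of~$\Delta$, which is a cycle of three hyperbolic saddles.
Hence~$\zeta:=1-\max_ip_i$ has a bounded integral over each stage.
Integrating the equations for~$\log p_i$ and using~$h=m$, we find that during stage~$n$
\begin{equation}\label{eq:orbit}
p_n\asymp e^{-\beta_n(t_n-t)}, \qquad p_{n+1}\asymp e^{-\beta_{n-1}(t-t_{n-1})}, \qquad t_n-t_{n-1}=m/\gamma_{n-1}+O(1).
\end{equation}
The relative coordinate of the most abundant type is~$O(\zeta|z|)$, so~$|Y|\le C\zeta|z|^2$.
By~\eqref{eq:energy}, $|z|$ grows by at most a constant factor in each stage.
On~$[s_n,s_{n+1}]$ we have~$p_{n+1}\le Ce^{-cm}$, so up to errors~$O(e^{-cm}|z|)$ the system~\eqref{eq:z} is
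\begin{equation}\label{eq:tri}
\begin{array}{rcl}
z_n'&=&-\beta_n\,(p_n+(1-\phi)\,p_{n-1})\,z_n,\\[3pt]
z_{n-1}'&=&-\phi\,\beta_n\,p_nz_n,\\[3pt]
z_{n+1}'&=&(\beta_{n+1}+\phi\beta_{n-1})\,p_nz_n-(1-\phi)\,\beta_{n+1}\,p_nz_{n+1}.
\end{array}
\end{equation}

\step{A bounded upper bound for~$I_t$}
If~$\phi\le1/2$, then~\eqref{eq:orbit} and the first line of~\eqref{eq:tri} give~$|p_nz_n|\le Ce^{-cm}|z(s_n)|$ on~$[s_n,s_{n+1}]$.
It follows from~\eqref{eq:tri} that~$|z(s_{n+1})|\le Ce^{-cm}|z(s_n)|$.
In this case, set~$\tilde I_t:=I_t$.
If~$\phi>1/2$, let~$j_0$ be a fixed integer, chosen below, and for~$t\in[s_{n-1},s_n]$ set
$$ \tilde I_t(v_t):=\int_t^{s_n}Y\,ds+\phi^{-1}\Big(E(s_n)-(1-\phi)\int_{s_n}^{t_{n+j_0}}S_p(v)\,ds\Big). $$
By~\eqref{eq:energy}, in both cases~$|\tilde I_t(v)|\le C|z|^2$, and~$I_t\le\tilde I_t$ whenever the solutions decay.
Since~$\sigma$ is positive semidefinite, Lemma~\ref{lem:G} gives~$G(\phi)\le\phi^2\oint\tilde I_t(\sigma_t)\,dt$ for all~$\phi<1$.

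\step{The dominant collisions}
In relative coordinates, the entries of~$\sigma$ are
$$ 2\beta_i\,(p_{i-1}/p_i)\,1\{i=j\}+O(1). $$
Let~$\mu:=\max_ie^{m/\rho_i}$. By~\eqref{eq:orbit}, for~$t\in[s_{n-1},s_n]$,
$$ \sigma_t=q_t\,b_t\otimes b_t+O(\mu^{1/2}) \quad\hbox{with}\quad q_t:=2\beta_n\,p_{n-1}/p_n, $$
where~$b_t\in\T$ has relative coordinates~$1\{j=n\}-p_n$.
The integral~$\mu_n$ of~$q_t$ over this interval is of order~$e^{m/\rho_n}$, and~$q_t\le C\mu_ne^{-c|t-t_{n-1}|}$.
Writing~$H_n(\phi)$ for the average of~$\tilde I_t(b_t)$ with weight~$q_t/\mu_n$, we get
\begin{equation}\label{eq:GH}
G(\phi)\le\phi^2\,\big(\mu_0H_0(\phi)+\mu_1H_1(\phi)+\mu_2H_2(\phi)+C\mu^{1/2}\big).
\end{equation}
Consider the solution started from~$b_t$, and use~\eqref{eq:tri} with~$n-1$ in place of~$n$.
Until time~$s_n$, the coordinates other than~$z_n$ remain~$O(e^{-cm})$, and hence so does~$Y$. In addition,
$$ z_n(s_n)=\exp\Big(-(1-\phi)\,\beta_n\int_t^{s_n}p_{n-1}\,ds\Big)+O(e^{-cm}). $$
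Averaging over~$t$ yields
\begin{equation}\label{eq:dom}
H_n(\phi)\le Ce^{-c(1-\phi)m}.
\end{equation}

\step{Long waves}
Fix~$k\ne0$ and let~$\phi=\hat K(k/\sqrt m)$, so that~$m(1-\phi)\to|k|^2/6$.
We follow the solution started from~$b_t$, with~$t-t_{n-1}$ bounded, on the time scale~$m$.
On~$[s_j,s_{j+1}]$, the first line of~\eqref{eq:tri} gives
$$ z_j=y_j\,p_{j-1}\,p_j^{\phi-1}+O(e^{-cm}) \quad\hbox{with}\quad y_j:=z_j(s_j)\,p_j(s_j)^{1-\phi}. $$
Thus~$\beta_jp_jz_j\,dt$ equals~$(y_j/\phi)\,d(p_j^\phi)$ up to negligible terms, and behaves as a point mass of size~$y_j$ at~$t_j$.
By the other two lines, at time~$t_j$ the coordinate~$z_{j-1}$ jumps from~0 to~$-y_j$, while~$z_{j+1}$ increases by~$(1/\beta_j-1)y_j$.
In the limit, during stage~$j$, the coordinate~$z_{j+1}$ therefore equals~$-y_{j-1}$, and~$z_j$ decays exponentially from a value~$a_j$ to~$y_j$.
These values obey the recursion of Lemma~\ref{lem:rec} with
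$$ \kappa_j=\exp(-|k|^2/6\rho_j) \quad\hbox{and}\quad y_n=\kappa_n. $$
During stage~$j$ we have~$S_p(v)=\gamma_{j-1}z_j^2+O(\zeta|z|^2)$, so the integral of~$(1-\phi)S_p(v)$ over the stage converges to~$\rho_j(a_j^2-y_j^2)/2$.
Treating the second half of stage~$n$ in the same way,
$$ H_n(\hat K(k/\sqrt m))\ \to\ \frac12\Big(\rho_ny_n^2-\sum_{j=n+1}^{n+j_0}\rho_j(a_j^2-y_j^2)\Big). $$
By Lemma~\ref{lem:rec} and monotone convergence, we can choose~$j_0$ so that this limit has a negative integral in~$k$ for each~$n$.

By~\eqref{eq:dom}, the set~$\{\hat K\le1/2\}$ contributes at most~$Ce^{-cm}$ to~$\int\hat K^2H_n(\hat K)\,dk$.
On its complement~$1-\hat K(k)\ge c|k|^2$, so~\eqref{eq:dom} allows us to apply Fatou's lemma after rescaling~$k$.
Hence~$\int\hat K^2H_n(\hat K)\,dk\le-cm^{-d/2}$ for~$m$ large.
By~\eqref{eq:GH}, the integral in~\eqref{eq:goal} is at most~$-c\mu m^{-d/2}+C\mu^{1/2}<0$.
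\end{proof}

\section{Occupation density}\label{sec:occ}

We return to the process and fix the scales.
Let~$m_0<m_1<m_2<m_3<m_4$ be equally spaced, with~$m_0,m_4$ from Proposition~\ref{prop:sign}. Let
$$ \alpha:=1/(100d), \qquad \ep:=\alpha/10, \qquad \ell:=(\log N)^2, \qquad \delta:=e^{-\Lambda r_0}, $$
and let~$L$ be the power of two in~$[(N\ell)^{1/2},2(N\ell)^{1/2})$.
The constant~$\Lambda$ is fixed in Lemma~\ref{lem:transfer}.
We then choose a large power of two~$r_0$, then the time~$T$ of Section~\ref{sec:top}, and finally~$R$.
Constants~$c,C$ may depend on~$d$, the rates, the~$m_i$ and~$\Lambda$, but not on~$r_0$ or~$T$.
Constants~$c_\delta,C_\delta$ may also depend on~$r_0$, and~$C_T$ on both~$r_0$ and~$T$.
The notation~$o(1)$ refers to~$R\to\infty$.

Until the proofs of the theorems, the sites outside~$Q(0,L^8)$ are frozen, and all statements concern sites in~$Q(0,60L)$ and times in~$[0,L^7]$.
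An event has \emph{overwhelming probability} if its complement has probability~$O(N^{-k})$ for every~$k$, uniformly in the initial state.
Once such an event has been obtained, we work on it.
We write~$\F_t$ for the natural filtration and
$$ M_t(x):=\xi_t(x)-\xi_0(x)-\int_0^tB(\xi_s(x),f_s(x))\,ds $$
for the martingale at site~$x$, with~$M=0$ at frozen sites.
Given a field~$u_0$ with values in~$\Delta$, define the \emph{occupation density}~$u$ and the error~$w$ by
\begin{equation}\label{eq:uw}
u'=B(u,f) \quad\hbox{and}\quad w:=\xi-u, \quad\hbox{so that}\quad f=Ku+Kw, \quad dw=B(w,f)\,dt+dM.
\end{equation}
One can view~$u_t(x)$ as the law of a test site that copies the neighbors of~$x$ but is never copied.

A \emph{box} is a product of intervals, and~$|\Gamma|:=\int_\Gamma1$.
With maxima over nonempty boxes in~$Q(x,2)$, let
$$ |v|_x:=\max_\Gamma|\Gamma|^{-1/4}\Big|\int_\Gamma v\Big|, \qquad [v,v']_x:=|v|_x|v'|_x+\max_{\Gamma,\Gamma'}\Big|\int_\Gamma v\otimes K(1_{\Gamma'}v')\Big|, $$
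and set~$a_t(x):=[w_t,w_t]_x$.
Given a cube~$Q(x,r)$ with~$r$ an integer, let~$\langle\cdot\rangle$ be the spatial average with weight~$\psi(y):=(1-\|y-x\|_\infty/r)_+^2$.
The \emph{level} of the cube is
$$ \lambda_t(x,r):=\langle h(u_t)\rangle. $$
A \emph{scale} is a power of two between~$r_0$ and~$L$.
Inequalities between a vector and a number hold coordinatewise.

\begin{definition}
A configuration~$\xi_0$ is \emph{good} if there is a field~$u_0$ such that, for all~$x\in Q(0,12L)$ and all scales~$r$,
$$ u_0(x)\ge\delta^{1/2}, \qquad |w_0|_x\le N^{-1/3}, \qquad \lambda_0(x,r)\le m_2. $$
A site~$x$ is \emph{safe} at time~$t$ if~$u,f\ge\delta$ on~$Q(x,5)\times[(t-\ell)_+,t]$, and in addition~$x\in Q(0,12L)$ when~$t<\ell$.
A set is safe if all its sites are safe.
\end{definition}

We start from a good configuration with such a field~$u_0$.
The next lemma bounds the error at its true order~$1/N$, uniformly in time.

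\begin{lemma}\label{lem:fluct}
There are random variables~$\Xi_t(x)$, $t\ge\ell$, such that with overwhelming probability, for all~$x$ and~$t$,
\begin{itemize}
\item[(a)] $|M_t-M_s|_x\le N^{-1/3}$ for~$(t-\ell)_+\le s\le t$,
\item[(b)] $\Xi_t(x)\le N^\ep$, and the average of~$\Xi(x)^2$ over any interval of length at least~$L$ is at most~$C_\delta$,
\item[(c)] if~$x$ is safe at time~$t$ then~$|w_t|_x+a_t(x)\le C_\delta N^{-1/3}$, and~$a_t(x)\le\Xi_t(x)/N$ when~$t\ge\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
We first bound the martingales and then express~$w$ in terms of them.

\step{Moments}
Let~$(t-\ell)_+\le s,s'\le t$, and write~$X=M_t-M_s$, $X'=M_t-M_{s'}$ and~$b=1+2t-s-s'$.
Norms are~$L^k$ norms given~$\F_{(t-\ell)_+}$.
Sites jump at rate at most one and never simultaneously.
By the Burkholder--Davis--Gundy inequality, the sum of~$X$ over~$n$ sites, and its running maximum, have norm at most~$C_k(bn)^{1/2}$.

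Now sum~$X(y)\otimes X'(z)$ over neighboring pairs in two boxes with~$n$ and~$n'$ sites.
The product rule gives two stochastic integrals, whose integrands are sums of the previous kind, and a covariation to which only~$y=z$ contributes.
A second application of the inequality bounds the norm by~$C_kb\,(nn')^{1/2}$.

Bisect each side of~$Q(x,2)$ repeatedly.
In generation~$(j_1,\ldots,j_d)$, with~$j=\sum_ij_i$, there are at most~$2^j$ dyadic boxes, each with at most~$CN2^{-j}$ sites.
Any box is a disjoint union of dyadic boxes, at most~$2^d$ from each generation.
Taking a maximum over a generation costs a factor~$2^{j/k}$.
For~$k>4$ the resulting series converge, and we obtain, for all~$k$,
\begin{equation}\label{eq:mom}
\big\|[X,X']_x\big\|_k\le C_k\,b/N.
\end{equation}

\step{Representation of the error}
Let~$P_y(s,t)$ be the propagator on~$\T$ of~$v'=B(v,f(y))$, and let~$s_0=(t-\ell)_+$.
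Integrating by parts in~\eqref{eq:uw}, at each site,
\begin{equation}\label{eq:rep}
w_t=P(s_0,t)\,(w_{s_0}+M_t-M_{s_0})-\int_{s_0}^tP(s,t)\,B(M_t-M_s,f_s)\,ds.
\end{equation}
Suppose that~$x$ is safe at time~$t$.
By Doeblin's condition, $|P_y(s,t)|\le C_\delta e^{-c_\delta(t-s)}$ for~$y\in Q(x,2)$.
A mixed lattice difference of~$f$ in~$j$ distinct coordinate directions is~$O(R^{-j})$.
By Duhamel's formula, the same difference of~$P_y(s,t)$ is at most~$C_\delta R^{-j}e^{-c_\delta(t-s)}$, with a smaller~$c_\delta$.
Summing these differences from a corner of~$Q(x,2)$ shows that each of the matrix functions~$P_y(s,t)$ and~$P_y(s,t)B(\cdot,f_s(y))$ has the form
$$ \sum_\Gamma1_\Gamma(y)\,A_\Gamma \quad\hbox{with}\quad \sum_\Gamma|A_\Gamma|\le C_\delta\,e^{-c_\delta(t-s)}, $$
where the~$\Gamma$ are boxes.
Multiplication by~$1_\Gamma$ does not increase~$|\cdot|_x$ or~$[\cdot,\cdot]_x$.
For~$t\ge\ell$, the first term in~\eqref{eq:rep} is at most~$1/N$ pointwise, so~$Na_t(x)$ is bounded by
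$$ \Xi_t(x):=C_\delta+C_\delta N\int_{t-\ell}^t\int_{t-\ell}^te^{-c_\delta(2t-s-s')}\,[M_t-M_s,M_t-M_{s'}]_x\,ds\,ds'. $$
For~$t<\ell$, part~(c) follows from~\eqref{eq:rep}, part~(a), the bound on~$w_0$ and the inequality~$a_t(x)\le C|w_t|_x$.

\step{Conclusion}
By~\eqref{eq:mom}, all moments of~$\Xi_t(x)$ given~$\F_{t-\ell}$ are bounded.
Markov's inequality gives~(a) and the first part of~(b), with room to spare, on any time grid of polynomially small mesh.
For a fine enough grid, the probability of two jumps in~$Q(0,61L)$ between some pair of consecutive grid points is smaller than any prescribed power of~$N$.
A single jump changes~$|M_t-M_s|_x$ by~$O(N^{-3/4})$ and the second term of~$[\cdot,\cdot]_x$ by~$O(\ell/N)$, so the bounds extend to all times.

For the time averages, we use a general observation.
Let~$Z_t$ be adapted, with~$E(Z_t\,|\,\F_{(t-\ell)_+})=0$ and~$\|Z_t\|_k\le C_kN^{2\ep}$ for all~$k$.
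Burkholder's inequality along arithmetic progressions of step~$\ell$ bounds the norm of its average over an interval of length~$L$ by~$C_kN^{2\ep}(\ell/L)^{1/2}$.
So, with overwhelming probability,
\begin{equation}\label{eq:lln}
\Big|\frac1L\int_{jL}^{(j+1)L}Z_t\,dt\Big|\le N^{-\ep} \quad\hbox{for all } j\le L^6.
\end{equation}
Applying this to~$\Xi_t(x)^2-E(\Xi_t(x)^2\,|\,\F_{t-\ell})$ completes the proof.
\end{proof}

We can now transfer the expansion property to the process.

\begin{lemma}\label{lem:transfer}
There are~$\Lambda$, independent of~$r_0$, and~$t_1\le Cr_0$ such that, for~$R$ large,
\begin{itemize}
\item[(a)] $Q(0,10L)$ is safe during~$[0,2t_1+2]$,
\item[(b)] if~$t\ge t_1$, the cube~$Q(x,r_0)$ is safe at time~$t$ and~$\lambda_t(x,r_0)\le m_3$, then~$u,f\ge\delta^{1/2}$ on~$Q(x,11r_0)$ at time~$t+t_1+2$.
\end{itemize}
\end{lemma}

\begin{proof}
In~(b), some cell in~$Q(x,r_0/2)$ has an average of~$h(u_t)$ at most~$Cm_3$.
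By the convexity of~$h$ and Lemma~\ref{lem:fluct}(c), each type has mass at least~$\vartheta$ in this cell under~$\xi_t$, where~$\vartheta>0$ does not depend on~$r_0$ or~$\Lambda$.
Take~$\Lambda_0$ from Lemma~\ref{lem:expansion} and~$t_1:=12\Lambda_0r_0$.

By Lemma~\ref{lem:fluct}(a), any sequence of trajectories with~$R\to\infty$, seen from~$(x,t)$, has a subsequence that converges to a solution of~\eqref{eq:mf} on the time interval~$[-t_1,t_1+2]$, with~$f$ converging locally uniformly.
Lemma~\ref{lem:expansion} with~$n=12r_0$ therefore implies that, for~$R$ large, $f\ge e^{-Cr_0}$ on~$Q(x,11r_0)$ during~$[t+t_1+1,t+t_1+2]$.
By~\eqref{eq:uw}, $u\ge ce^{-2Cr_0}$ at the end of this interval.
These constants do not involve~$\Lambda$, so~(b) holds for~$\Lambda$ large.

For~(a), on~$Q(0,11L)$ and at bounded times, we have~$u_t,f_t\ge e^{-t}\delta^{1/2}-o(1)$.
This exceeds~$\delta$ for~$t\le2t_1+2$ if~$\Lambda$ is large.
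\end{proof}

\section{Entropy balance}\label{sec:bal}

We measure the spatial variations of~$u$ in two ways, omitting the time from the notation.
Let~$g_0(x):=\frac12\int_{Q(x,1)}S(u(x),u(y))\,dy$, and set
$$ g(x):=\frac{g_0(x)}2+\frac1{2\,|Q(x,3)|}\int_{Q(x,3)}g_0, \qquad e(x):=\int_{Q(x,2)}|u-u(x)|^2+|w|_x^2. $$
By Lemma~\ref{lem:entropy}, $u(y)$ is within~$Cg_0(y)^{1/2}$ of the average of~$u$ over any cell touching the cell of~$y$.
Passing through such averages gives the first of the two bounds
\begin{equation}\label{eq:eg}
e\le C\,(g\wedge1)+a \quad\hbox{and}\quad |f-u|+|u'-V(u)|\le Ce^{1/2},
\end{equation}
and the second follows from~\eqref{eq:uw}.
The effect of the error on the entropy is given by
$$ \Rem(x):=D^2h(u(x))\big(B(u,f-u)(x),Kw(x)\big)+Dh(u(x))\int_{Q(x,1)}B(w(y),f(y)-u(x))\,dy. $$
Write~$f-u(x)=K(u-u(x))+Kw$ and exchange the order of integration in the first part.
At safe sites, this gives
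\begin{equation}\label{eq:Rem}
|\Rem|\le C_\delta\,((ea)^{1/2}+a)\le(g\wedge1)/4+C_\delta\,a.
\end{equation}

\begin{lemma}\label{lem:balance}
With overwhelming probability, the following holds whenever~$r_0\le r\le10L$ and~$Q(x,r)$ is safe during~$[s,t]$.
For all~$0<\eta\le1/2$ and~$A\ge1$,
\begin{equation}\label{eq:fine}
\lambda_t(x,r)-\lambda_s(x,r)\le\int_s^t\big\langle\Rem-(1-\eta)(g\wedge A)\big\rangle+\frac{CA\,(t-s)}{\eta\,r^2}+\frac{r^{-1/2}}2.
\end{equation}
Moreover,
\begin{equation}\label{eq:rough}
\lambda_t(x,r)-\lambda_s(x,r)+c\int_s^t\langle e\rangle\le r^{-2+\alpha/4}\,(t-s)+r^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The corrected level~$\langle h(u)+Dh(u)Kw\rangle$ differs from~$\lambda$ by at most~$C_\delta N^{-1/3}$.
It is linear in~$w$, and~$u$ has no jumps, so no second order term appears in its differential.
Differentiating~\eqref{eq:cons} in the direction~$Kw$,
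$$ D^2h(u)(V(u),Kw)+Dh(u)\big(B(Kw,u)+B(u,Kw)\big)=0. $$
Combining this with~\eqref{eq:uw}, we obtain at each site~$y$ of the cube
$$ d\big(h(u)+Dh(u)Kw\big)=\Big(\Rem(y)-\int_{Q(y,1)}J(u(y),u(z))\,dz\Big)dt+Dh(u)\,K\,dM. $$
For numbers~$b_1\ge b_2\ge0$, Lemma~\ref{lem:entropy} gives
\begin{align*}
b_1^2J(p,q)+b_2^2J(q,p)&=b_2^2S+\big(2b_2(b_1-b_2)+(b_1-b_2)^2\big)J(p,q)\\
&\ge(1-\eta/2)\,b_2^2S-C(b_1-b_2)^2/\eta.
\end{align*}
Apply this to each pair of neighbors, with~$b_1,b_2$ the two values of~$\psi^{1/2}$, which differ by at most~$1/r$.
The integral of the~$J$ term against~$\psi$ is then at least
$$ (1-\eta/2)\int(\psi^{1/2}-4/r)_+^2\,g-Cr^{d-2}/\eta\ \ge\ (1-\eta)\int\psi\,(g\wedge A)-CAr^{d-2}/\eta. $$

In the martingale term, replace~$Dh(u)$ by zero where~$u\ge\delta$ fails.
After averaging with weight~$\psi$, its jumps and the rate of its predictable variation are at most~$C_\delta/(Nr^d)$.
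By the exponential martingale inequality, for each integer~$s$, the probability that its increment over some interval~$[s,t]$ exceeds~$r^{-2}(t-s)+r^{-1/2}/8$ in absolute value is at most
$$ 2\exp(-c_\delta Nr^{d-5/2})\le\exp(-N^{1/5}). $$
A union bound proves~\eqref{eq:fine}.

To deduce~\eqref{eq:rough}, take~$\eta=1/2$ and~$A=1$, and use~\eqref{eq:eg} and~\eqref{eq:Rem}.
By Lemma~\ref{lem:fluct}, the time integral of~$\langle a\rangle$ is at most~$N^{-1+\ep}(t-s)+C_\delta\ell N^{-1/3}$.
Finally, $N^{-1+\ep}=o(r^{-2+\alpha/4})$ and~$\ell N^{-1/3}=o(r^{-1/2})$ uniformly in~$r\le10L$.
\end{proof}

\section{Frequency locking}\label{sec:lock}

Regions at different levels oscillate at different frequencies, so they fall out of phase and create spatial variations.
Consequently, when~$e$ is small, the level is almost constant in space.
Fix a smooth nondecreasing function~$\chi$, equal to the identity on~$[m_0,m_4]$, whose derivative is supported in a compact subset of~$\{m>0:\omega'(m)\ne0\}$.

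\begin{lemma}\label{lem:lock}
Let~$r\ge r_0$ and~$\tau:=r^{1/2-1/(8d)}$, and let~$Q$ be a cube with radius between~$r/2$ and~$10r$.
Suppose that the average of~$e$ over~$Q$ and a time interval of length~$\tau$ is at most~$r^{-2+\alpha}$.
Then there is a number~$\chi_0$ such that, at each time in this interval,
$$ |\chi(h(u))-\chi_0|\le r^{-\alpha} $$
at all but a fraction~$r^{-1-2\alpha}$ of the sites of~$Q$ at distance at least one from its boundary.
\end{lemma}

\begin{proof}
Let~$\theta\in\R/\Z$ be a smooth angle on the periodic orbits with~$\theta'=\omega(h)$.
The one-form~$\Omega:=(\chi'/\omega')(h)\,d\theta$, extended by zero, is smooth on~$\Delta$.
Its Lie derivative along~$V$ is~$d(\chi\circ h)$, that is,
$$ (D\Omega(p)V(p))\,v+\Omega(p)\,DV(p)v=D(\chi\circ h)(p)\,v. $$
Index the cells contained in~$Q$ by points~$j\in\Z^d$, and let~$v_j$ and~$e_j$ be the averages of~$u$ and~$e$ over cell~$j$.
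By~\eqref{eq:eg}, $v_j'=V(v_j)+b_j$ with~$|b_j|\le Ce_j^{1/2}$.
For adjacent cells, $|v_j-v_i|\le Ce_i^{1/2}$, so Taylor's formula gives
$$ \big(\Omega(v_i)(v_j-v_i)\big)'=W_j-W_i+O(e_i+e_j), \quad\hbox{where}\quad W_j:=\chi(h(v_j))+\Omega(v_j)\,b_j. $$
Let~$\bar W_j$ be the time average of~$W_j$ with a triangular weight vanishing at both ends of the interval, and let~$\bar e_j$ be the ordinary time average of~$e_j$.
An integration by parts yields
$$ |\bar W_j-\bar W_i|\le C\,(\bar e_i^{1/2}/\tau+\bar e_i+\bar e_j). $$
Let~$\chi_0$ be the mean of the~$\bar W_j$.
Joining~$j$ to each other cell by a lattice path that follows a straight segment, and averaging,
$$ |\bar W_j-\chi_0|\le C\sum_i(1+|i-j|)^{1-d}\,(\bar e_i^{1/2}/\tau+\bar e_i). $$
Put~$q=1+1/d$, and take norms for the uniform probability on the cells.
By Young's inequality, this convolution has norm at most~$Cr$ from~$L^2$ to~$L^{2q}$ and from~$L^1$ to~$L^q$.
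So the right-hand side is the sum of a term with~$L^{2q}$ norm at most~$Cr^{\alpha/2}/\tau$ and a term with~$L^q$ norm at most~$Cr^{-1+\alpha}$.

Finally, $|(\chi(h(u)))'|\le Ce^{1/2}$ by~\eqref{eq:cons} and~\eqref{eq:eg}.
Hence, at every time of the interval and every site~$y$ of cell~$j$,
$$ |\chi(h(u(y)))-\bar W_j|\le C\,(\tau\,\bar e(y)^{1/2}+\bar e_j^{1/2}), $$
and this bound has~$L^2$ norm at most~$C\tau r^{-1+\alpha/2}$.
By Markov's inequality, the exceptional fraction is at most
$$ C\,\big((r^{3\alpha/2}/\tau)^{2q}+r^{(-1+2\alpha)q}+\tau^2r^{-2+3\alpha}\big)\le Cr^{-1-1/(5d)}\le r^{-1-2\alpha}. \qedhere $$
\end{proof}

Together with the entropy balance, this lets us pass a bound on the level to nearby cubes with a small loss.

\begin{lemma}\label{lem:descent}
Let~$r\ge2r_0$ be a scale and~$m\in[m_1,m_3]$.
Suppose that, during~$[s,t]$, the cube~$Q(x,10r)$ is safe and~$\lambda(x,r)\le m$.
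Suppose also that either
\begin{itemize}
\item[(i)] $t-s\ge r^4$, or
\item[(ii)] $s=0$, $m\ge m_2$ and~$Q(x,10r)\subset Q(0,10L)$.
\end{itemize}
Then~$\lambda_t(y,r')\le m+r^{-\alpha/3}$ for all~$y\in Q(x,5r)$ and~$r'\in\{r/2,r\}$.
\end{lemma}

\begin{proof}
Let~$r^{(k)}:=\lfloor(10-k\alpha)r\rfloor$.
We show by induction on~$k\le2/\alpha$ that
\begin{equation}\label{eq:ind}
\lambda(x,r^{(k)})\le Cr^{1-k\alpha/2}
\end{equation}
during~$[s+kr^3,t]$ in case~(i), and during~$[0,t]$ in case~(ii).
For~$k=0$, this holds because~$h(u)\le\log(1/\delta)\le\Lambda r$ at safe sites.

Assume that~\eqref{eq:ind} holds on an interval of length~$r^{3-k\alpha/2-3\alpha/4}$.
By~\eqref{eq:rough}, the time average of~$\langle e\rangle$ on this interval is at most~$Cr^{-2+3\alpha/4}$.
The weight is bounded below on~$Q(x,r^{(k+1)}+1)$, so Lemma~\ref{lem:lock} applies to this cube on some subinterval.
Since~$h\ge0$ and~$\lambda(x,r)\le m$, we must have~$\chi_0\le m+2r^{-\alpha}$.
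At some time in the interval, we therefore have~$h(u)\le m+3r^{-\alpha}$ on~$Q(x,r^{(k+1)})$, except at a fraction~$Cr^{-1-2\alpha}$ of the sites, where~$h(u)\le\Lambda r$.
At that time, every cube of radius at least~$r/2$ inside~$Q(x,r^{(k+1)})$ has level at most~$m+4r^{-\alpha}$.
By~\eqref{eq:rough}, its level at the end of the interval is at most
\begin{equation}\label{eq:end}
m+4r^{-\alpha}+Cr^{1-(k+1)\alpha/2}+Cr^{-1/2}.
\end{equation}
This proves the induction step.
For~$k=2/\alpha$, we have~$Q(y,r')\subset Q(x,r^{(k+1)})$, and~\eqref{eq:end} is at most~$m+r^{-\alpha/3}$, as required.

In case~(ii), the interval may have to start before time~0.
We then apply~\eqref{eq:rough} from time~0 instead.
Indeed, $\lambda_0(y,r')\le m_2\le m$, and covering~$Q(x,10r)$ with boundedly many cubes of radius~$r/2$ shows that~$\lambda_0(x,r^{(k)})\le C$.
\end{proof}

We take~$r_0$ so large that the sum of~$r^{-\alpha/3}$ over all scales is less than~$(m_1-m_0)/2$.

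\section{Drift at the largest scale}\label{sec:top}

The estimates so far allow the level to increase slowly.
We now show that collisions push it down at scale~$L$.
Fix~$T$ and let~$\iota:=N^{-1/2+\ep}$.
A point~$(z,t)$ is \emph{calm} if~$t\ge2\ell$, $h(u_{t-T}(z))\in[m_0,m_4]$ and
$$ |u_{t-T}(y)-u_{t-T}(z)|+|w_{t-T}|_y\le\iota \quad\hbox{for all } y\in Q(z,2\ell). $$
This event belongs to~$\F_{t-T}$.

\begin{lemma}\label{lem:linear}
There are random variables~$Z_t(z)$, equal to zero unless~$(z,t)$ is calm, that satisfy~\eqref{eq:lln} with overwhelming probability and have the following property.
If~$(z,t)$ is calm and~$Q(z,2\ell)$ is safe during~$[t-T,t]$, then
$$ N\,(\Rem_t(z)-g_t(z))\le F_T(u_t(z))+Z_t(z)+Ce^{-cT}\,(1+\Xi_{t-T}(z))+o(1). $$
\end{lemma}

\begin{proof}
Let~$p(\cdot)$ be the orbit with~$p(t-T)=u_{t-T}(z)$.
On~$[t-T,t]$, define the linearized fields by
$$ d\hat w=B(\hat w,p)\,ds+dM, \qquad \hat u'=B(\hat u,p)+B(p,K(\hat u+\hat w)), $$
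starting from~$(\hat u,\hat w)=(u-p,w)$.
They are bounded by~$C_T$, and the effect of the data at distance~$r$ is at most~$C_Te^{-r}$.
Let~$\hat g$ be defined as~$g$, with~$S_p(\hat u(y)-\hat u(x))$ in place of~$S(u(x),u(y))$.
At time~$t$, consider the quadratic form
\begin{align*}
\Psi:={}&D^2h(p)\big(B(p,K(\hat u+\hat w)-\hat u)(z),K\hat w(z)\big)\\
&+Dh(p)\int_{Q(z,1)}B\big(\hat w,K(\hat u+\hat w)-\hat u(z)\big)-\hat g(z).
\end{align*}

\step{Step 1}
Under the assumptions of the lemma, we show that~$\Rem_t(z)-g_t(z)=\Psi+o(1/N)$.
Implicit constants may depend on~$T$.
We have~$a\le\iota^2$ on~$Q(z,2\ell)$, so Gronwall's lemma gives~$|u-p|+|f-p|=O(\iota)$ on~$Q(z,\ell)$.
If~$P$ is the propagator of~$v'=B(v,p)$, then
$$ w_t-\hat w_t=\int_{t-T}^tP(s,t)\,B(w_s,f_s-p(s))\,ds, $$
and likewise at earlier times.
This difference is~$O(\iota)$ pointwise.
Since~$f-p=K(u-p)+Kw$, its integral over a box of side at most~2 is~$O(\iota^2)$.
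A second use of Gronwall's lemma gives~$u-p-\hat u=O(\iota^2)$ on~$Q(z,5)$.
Hence the terms of~$\Rem-g$ and~$\Psi$ agree up to~$O(\iota^3)$, except possibly for the integrals of~$B(w,Kw)$ and~$B(\hat w,K\hat w)$ over~$Q(z,1)$.

Up to~$O(\iota^3)$, the difference of these two integrals is a time integral of bounded linear functions of the quantities
$$ \int_\Gamma w_s\otimes(f_s-p(s))\otimes b, \quad\hbox{where}\quad b=Kw_t \ \hbox{ or } \ b=K(1_{Q(z,1)}w_t), $$
and~$\Gamma\subset Q(z,2)$ is a box.
Both~$b$ and~$f_s-p(s)$ are~$O(\iota)$.
By the definition of~$|\cdot|_x$, they vary by~$O(\iota\eta^{1/4})$ on cubes of side~$\eta:=\iota^{1/(2d)}$.
Splitting~$\Gamma$ into such cubes bounds the integral by
$$ O(\iota^2\eta^{1/4}+\iota^3\eta^{-d})=o(1/N). $$

\step{Step 2}
Write the linearized fields as the sum of an old part, generated by the data at time~$t-T$, and a new part, generated by~$M$.
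The argument for~\eqref{eq:Rem}, with~\eqref{eq:Sp}, shows that~$\Psi\le C[\hat w,\hat w]_z$ for any fields.
The old part of~$\hat w_t$ is~$P(t-T,t)\,w_{t-T}$, so under the assumptions of the lemma
$$ \Psi(\mathrm{old})\le Ce^{-cT}a_{t-T}(z)\le Ce^{-cT}\,\Xi_{t-T}(z)/N. $$
Let~$\Psi_i(y,s)$ be the value of~$\Psi$ on the fields generated by a single jump~$\jj_i$ at site~$y$ and time~$s$.
With the sum restricted to the sites that are not frozen, set
$$ X:=\sum_i\sum_y\int_{t-T}^t\beta_i\,\xi_{s,i-1}(y)\,f_{s,i}(y)\,\Psi_i(y,s)\,ds. $$
The martingales at distinct sites are orthogonal.
Hence the variable
$$ Z_t(z):=N\,(\Psi-\Psi(\mathrm{old})-X)\,1\{(z,t)\hbox{ is calm}\} $$
has mean zero given~$\F_{t-T}$.
At calm points, the old parts of~$\hat u$ and of the box integrals of~$\hat w$ are~$O(\iota)$ near~$z$.
The martingale bounds in the proof of Lemma~\ref{lem:fluct} control the new parts and show that every~$L^k$ norm of~$Z_t(z)$ is~$O(N\iota^2)=O(N^{2\ep})$.
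Thus~\eqref{eq:lln} applies.

\step{Step 3}
It remains to evaluate~$X$.
Expand the response to a jump at~$y$ in powers of~$K$.
This shows that, as a function of~$y$, $N^2\Psi_i(y,s)$ is a linear combination of indicators of boxes of side at most~2.
The coefficients are absolutely summable with an exponential weight in the distance to~$z$, uniformly in~$R$.
At a cost~$o(1/N)$, we may therefore replace~$f$ by~$p$ in~$X$, then~$\xi$ by~$u$, and then~$u$ by~$p$.

By translation invariance, the sum over the position of the jump equals the sum over~$z$ for a jump at the origin.
With~$\hat K_R$ the symbol of~$K$, Parseval's identity gives
$$ N\sum_y\Psi_i(y,s)=\frac N{(2\pi R)^d}\int_{[-\pi R,\pi R]^d}\Phi_i^{\hat K_R(k)}(s,t)\,dk+Dh(p(t))\,B\big(P(s,t)\jj_i,P(s,t)\jj_i\big). $$
For~$n\ge2$, the integral of~$\hat K_R^n$ with this normalization is~$NK^n(0,0)\le1$, and it converges to~$\pi^{-d}\int\hat K^n\,dk$.
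So the first term contributes~$F_T(p(t))+o(1)=F_T(u_t(z))+o(1)$ to~$NX$.
The second contributes~$Dh(p)B(C^0)+O(e^{-cT})$, with~$C^0$ from~\eqref{eq:C0} and constants independent of~$T$.
Finally, $B(C^0)=-V(p)$, so~$Dh(p)B(C^0)=0$.
\end{proof}

We now choose~$T$ and deduce the estimate that closes the argument.

\begin{lemma}\label{lem:top}
Suppose that~$Q(x,10L)$ is safe during~$[s,t]$ and that~$\lambda_s(x,L)\le m$, where~$m_1\le m\le(m_2+m_3)/2$.
Then~$\lambda_t(x,L)\le m+o(1)$.
If~$t-s\ge L^3$, then~$\lambda_t(x,L)\le m_1+o(1)$.
\end{lemma}

\begin{proof}
Cut time at the multiples of~$\Theta:=L\lfloor N^{2/5}\rfloor$.
By~\eqref{eq:rough}, the level increases by at most~$o(1)$ between any two times in one of the resulting intervals.
So it suffices to show that, over such an interval contained in~$[s,t]$ and starting at a level in~$[m_1,m_3]$, the level decreases by at least~$c_*\Theta/2N$.
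Suppose not.
Below, averages and fractions refer to this interval and to the weight~$\psi$, and \emph{most} means all but a fraction~$o(1)$.

The level stays within~$o(1)$ of its initial value throughout the interval.
Since~$g\le C_\delta$ at safe sites, \eqref{eq:fine} with~$\eta=1/2$ and~$A=C_\delta$, together with~\eqref{eq:Rem} and Lemma~\ref{lem:fluct}, shows that
\begin{equation}\label{eq:small}
\hbox{the averages of~$g$ and~$e$ are at most } C_\delta/N.
\end{equation}
Applying~\eqref{eq:fine} again with~$\eta=1/\log N$, the change of level is at most
\begin{equation}\label{eq:change}
(\Theta/N)\,\big(\hbox{average of } N(\Rem-g)+o(1)\big).
\end{equation}

We claim that most points are calm.
The cube~$\{\psi\ge1/\ell\}$ carries most of the weight, and by~\eqref{eq:small} the unweighted average of~$e$ over it is at most~$C_\delta\ell/N$.
Hence Lemma~\ref{lem:lock} applies, with~$r=L$, on most subintervals.
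Since~$h(u)\le\log(1/\delta)$ and the level is in~$[m_1-o(1),m_3+o(1)]$, the number~$\chi_0$ is also in such an interval.
Thus~$h(u)\in[m_0,m_4]$ at most points.

Next, for most~$(z,t')$, the integral of~$e$ over~$Q(z,3\ell)\times[t'-\ell,t']$ is at most~$N^{-1+\ep}$.
For~$y\in Q(z,2\ell)$, the contraction of~$P_y$ and a chain of touching cells then give
$$ |u_{t'}(y)-u_{t'}(z)|\le C_\delta e^{-c_\delta\ell}+C_\delta\int_{t'-\ell}^{t'}|f(y)-f(z)|\le C_\delta\,\ell^2N^{(-1+\ep)/2}=o(\iota). $$
Also~$|w_{t'}|_y=o(\iota)$ by Lemma~\ref{lem:fluct}. This proves the claim.

At the points that are not calm, we use~$\Rem-g\le C_\delta a$.
By Lemma~\ref{lem:fluct} and the Cauchy--Schwarz inequality, they contribute at most~$o(1)$ to the average in~\eqref{eq:change}.
At calm points we use Lemma~\ref{lem:linear}, and the average of~$Z$ is~$o(1)$.
By~\eqref{eq:eg} and~\eqref{eq:small}, from most points~$u(z)$ follows an orbit with level in~$[m_0,m_4]$, up to~$o(1)$, for any fixed length of time.
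Proposition~\ref{prop:sign} therefore bounds the contribution of~$F_T(u)$ by~$-c_*+o(1)$.
Altogether, the average in~\eqref{eq:change} is at most
$$ -c_*+C_\delta e^{-cT}+o(1). $$
Fixing~$T$ so large that Proposition~\ref{prop:sign} applies and~$C_\delta e^{-cT}\le c_*/4$, we reach a contradiction.
\end{proof}

\section{Block construction and proof of Theorems~\ref{th:persist}--\ref{th:stat}}\label{sec:block}

We first combine the previous lemmas to show that one good block produces two.

\begin{proposition}\label{prop:block}
Start from a good configuration.
With overwhelming probability, $Q(0,10L)$ is safe during~$[0,L^7]$, and the two translates of~$\xi_{L^7}$ by~$\pm26L$ along the first axis are good.
\end{proposition}

\begin{proof}
We show that the central cube stays safe, and then that the safe region grows.

\step{Persistence}
Suppose that~$Q(0,10L)$ is safe during~$[0,t]$, where~$t\ge2t_1+2$.
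For~$t=2t_1+2$, this is Lemma~\ref{lem:transfer}(a).
Lemma~\ref{lem:top} gives~$\lambda(0,L)\le m_2+o(1)$ during~$[0,t]$.
Every site of~$Q(0,10L-5r)$ is within distance~$5r$ of a site of~$Q(0,10L-10r)$.
So we can go down the scales with case~(ii) of Lemma~\ref{lem:descent}, which gives, during~$[0,t]$,
$$ \lambda(x,r)\le m_3 \quad\hbox{for all scales~$r$ and all } x\in Q(0,10L-10r). $$
By Lemma~\ref{lem:transfer}(b), $Q(0,10L)$ is then safe during~$[0,t+t_1+2]$.
By induction, it is safe and~$\lambda(0,L)\le m_2+o(1)$ up to time~$L^7$.

\step{Growth}
Let~$10L\le n\le50L$, and suppose that~$Q(0,n)$ is safe during~$[s,L^7]$.
We now use case~(i) of Lemma~\ref{lem:descent}.
At most eight applications with~$r'=r=L$ show that, from time~$s+8L^4$ on,
$$ \lambda(x,L)\le m_2+o(1) \quad\hbox{for all } x\in Q(0,n-10L). $$
After a further time~$L^3$, Lemma~\ref{lem:top} improves this bound to~$m_1+o(1)$.
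Going down the scales, we find that from time~$s+11L^4$ on,
\begin{equation}\label{eq:grown}
\lambda(x,r)\le m_2 \quad\hbox{for all scales~$r$ and all } x\in Q(0,n-10r).
\end{equation}
By Lemma~\ref{lem:transfer}(b), during~$[s+L^5,L^7]$ the cube~$Q(0,n+1)$ is safe and~$u\ge\delta^{1/2}$ on it.

Iterating, we reach~$n=50L$ by time~$40L^6$.
At time~$L^7$, the bound on~$u$, Lemma~\ref{lem:fluct}(c) and~\eqref{eq:grown} give the three conditions of a good configuration at every site of~$Q(0,40L)$.
\end{proof}

We use the following result on oriented site percolation on~$\{(j,n):j+n\hbox{ even},\ n\ge0\}$, with edges from~$(j,n)$ to~$(j\pm1,n+1)$, see~\cite[Theorem~4.2]{d95}.
Suppose that any~$k$ sites at mutual distances larger than~3 are all closed with probability at most~$\gamma^k$.
Start from a set of sources that contains each site of level~0 independently with a fixed positive probability.
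Then the lower limit, as~$n\to\infty$, of the probability that~$(0,2n)$ is reached by an open path is at least a quantity that depends only on~$\gamma$ and tends to one as~$\gamma\to0$.

\begin{proof}[Proof of Theorem~\ref{th:persist}]
Construct the process on the whole lattice as follows.
At rate one, each site draws a type~$i$ with probability~$\beta_i$ and an arrow from a uniformly chosen neighbor.
It switches to~$i$ if it has type~$i-1$ and the neighbor has type~$i$.
The expected number of backward chains of~$k$ arrows from a given site within time~$L^7$ is at most~$L^{7k}/k!$.
So, with overwhelming probability, no chain of~$L^8/2$ arrows starts from~$Q(0,61L)$.
On this event, the process agrees on~$Q(0,61L)\times[0,L^7]$ with the process frozen outside~$Q(0,L^8)$.
Given a good configuration, the conclusions of Proposition~\ref{prop:block} therefore hold on an event that depends only on the arrows into~$Q(0,L^8)$.
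This event has probability at least~$1-\gamma$, where~$\gamma=O(N^{-k})$ for every~$k$.

For~$j+n$ even, say that block~$(j,n)$ is \emph{occupied} if the configuration at time~$nL^7$, seen from the point~$26Lj$ on the first axis, is good.
Say that it \emph{fails} if it is occupied and the corresponding event does not occur.
An occupied block that does not fail makes both blocks~$(j\pm1,n+1)$ occupied.
Let~$D:=L^8$.
By conditioning on successive levels, any~$k$ blocks, each two of which are on different levels or at least~$D$ apart, all fail with probability at most~$\gamma^k$, whatever the initial configuration.

Since~$D$ depends on~$R$, we group the blocks.
Declare~$(j,n)$ \emph{open} if no block~$(j',n')$ with~$|j'-Dj|\le D$ and~$Dn\le n'<D(n+1)$ fails.
By a union bound, the percolation assumption holds with~$3D^2\gamma=o(1)$ in place of~$\gamma$.
If~$(j,n)$ is open and block~$(Dj,Dn)$ is occupied, then so are all the blocks in the cone above it up to level~$D(n+1)$, including~$(D(j\pm1),D(n+1))$.

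Good configurations exist.
Indeed, take~$u_0\equiv\rho$ and independent types with law~$\rho$.
The argument for~\eqref{eq:mom} shows that the bound on~$w_0$ holds with probability tending to one.
Being good depends only on the configuration in~$Q(0,13L)$.
Under the initial product measure, the blocks~$(Dj,0)$ are therefore occupied independently with positive probability, and we take the corresponding sites as sources.

Fix~$\eta>0$ and take~$R$ large.
For all large~$n$, with probability at least~$1-\eta$, site~$(0,2n)$ is reached and the sites~$(0,2n)$ and~$(\pm1,2n+1)$ are open.
Hence, for all large~$n'$, with probability at least~$1-\eta$, the block on level~$n'$ with first coordinate~0 or~1 is occupied and does not fail.
Then~$f\ge\delta$ at its center during~$[n'L^7,(n'+1)L^7]$.
The theorem follows by translation invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stat}]
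Let~$\nu$ be a limit point of the time averages of the law of the process above.
It is translation invariant, and it is stationary by the Feller property.
By Theorem~\ref{th:persist}, it gives probability~$1-o(1)$ to the event that all three types are present.
The complement of this event is absorbing, so in a stationary process its indicator is almost surely constant in time.
Conditioning~$\nu$ on the presence of all three types thus gives a translation invariant stationary distribution~$\nu_R$.
By translation invariance, each type then occupies infinitely many sites.

To find the densities, consider an occupied block that does not fail.
Let~$\bar u$ and~$\bar f$ be the averages of~$u$ and~$f$ over its duration and its central cube of radius~$L$, with weight~$\psi$.
By~\eqref{eq:rough}, the average of~$e$ is~$o(1)$, so~$\bar f=\bar u+o(1)$.
By~\eqref{eq:eg},
$$ (\log u_i)'=\beta_i\,u_{i-1}-\beta_{i+1}\,u_{i+1}+O(\delta^{-1}e^{1/2}). $$
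Since~$\log u_i$ is bounded, $\beta_i\bar u_{i-1}-\beta_{i+1}\bar u_{i+1}=o(1)$ for each~$i$, which forces~$\bar u=\rho+o(1)$.
At every large level, the block used in the previous proof is of this kind with probability~$1-o(1)$.
As~$Ef_t(x)=E\xi_t(0)$ for all~$x$, the densities under~$\nu$, and hence under~$\nu_R$, converge to~$\rho$.
\end{proof}

\end{document}
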